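\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Atomic decomposition of Hardy spaces]
{A short proof of the atomic decomposition of Hardy spaces associated with non-negative self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the identity $H^p=H^p_A$, $0<p\le 1$, between the maximal and
atomic Hardy spaces of distributions associated with a non-negative self-adjoint operator
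with Gaussian heat kernel bounds on a doubling space.
Bounded atoms are built directly from the heat extension of the distribution.
No grand maximal function and no comparison between different test functions is needed,
and spaces of finite and infinite measure are treated together.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our aim is to give a short proof of the theorem of Dekel, Kerkyacharian, Kyriazis, and Petrushev
\cite[Theorem 5.1]{DKKP} that the Hardy space defined by the radial heat maximal function
of an operator $L$ coincides with the space generated by bounded $L$-atoms.
We work under their hypotheses, which are as follows.

I. $(M,\rho)$ is a locally compact metric space and $\mu$ is a positive Radon measure on it.
We write $|E|:=\mu(E)$. The open balls satisfy
\begin{equation}\label{doubling-0}
0<|B(x,2r)|\le c_0|B(x,r)|<\infty,\quad x\in M,\ r>0,
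\end{equation}
with $c_0>1$, and we put $d:=\log_2c_0$.

II. $L$ is a non-negative self-adjoint operator on $L^2(M,d\mu)$ that preserves real-valued functions.
(An essentially self-adjoint operator is replaced by its closure.)
For $t>0$ the operator $e^{-tL}$ has a kernel $p_t(x,y)$, and for some $C^\star,c^\star,\alpha>0$ the following hold.

\smallskip\noindent
(a) Gaussian bound:
\begin{equation}\label{Gauss}
|p_t(x,y)|\le G_t(x,y):=\frac{C^\star\exp\{-c^\star\rho(x,y)^2/t\}}{\big(|B(x,\sqrt t)|\,|B(y,\sqrt t)|\big)^{1/2}}.
\end{equation}

\noindent
(b) H\"older continuity:
$|p_t(x,y)-p_t(x,y')|\le(\rho(y,y')/\sqrt t)^\alpha G_t(x,y)$ if $\rho(y,y')\le\sqrt t$.

\smallskip\noindent
(c) Markov property: $\int_Mp_t(x,y)\,d\mu(y)=1$.

\smallskip\noindent
Two further conditions concern the volume of balls.

\smallskip\noindent
(d) Reverse doubling: for some $c_1>1$, $|B(x,2r)|\ge c_1|B(x,r)|$ if $0<r\le\frac13\diam M$.

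\smallskip\noindent
(e) Non-collapsing: if $|M|=\infty$, then $\inf_x|B(x,1)|>0$.

\smallskip

For $0<p\le1$, a distribution $f$ belongs to $H^p$ (Definition~\ref{def:Hp}) if its heat extension
$u_t=e^{-t^2L}f$ satisfies $\sup_{t>0}|u_t|\in L^p$.
It belongs to $H^p_A$ (Definition~\ref{def:HpA}) if it is a sum of atoms $a=L^nb$ with coefficients in $\ell^p$.
Theorem~\ref{thm:main} states that these spaces are equal and their quasi-norms are equivalent.

The proofs closest to ours are those of Song and Yan \cite{SY1,SY2} and Bui, Duong, and Ly \cite{BDL}.
They follow Calder\'on \cite{Cal}: one cuts the integral in a reproducing formula into pieces
along tents over the level sets of a maximal function, and bounds each piece using a primitive of the integrand.
We keep this scheme. In \cite{DKKP,SY1,SY2,BDL} it rests on a separate theorem
comparing the maximal functions of different test functions. That theorem is needed
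because the reproducing formula involves operators other than $e^{-t^2L}$.
The following three observations remove this theorem and shorten the rest of the argument.

First, if the primitive is chosen before the integrand, one can arrange that
$$
-t\,\partial_t\big[\varphi(t\sqrt L)u_t\big]=(t^2L)^n\psi(t\sqrt L)u_t,
$$
where the kernels of \emph{both} $\varphi(t\sqrt L)$ and $\psi(t\sqrt L)$ vanish for $\rho(x,y)\ge t$
(Lemma~\ref{lem:pair}). Every quantity in the construction is then bounded by nearby values of $u_t$ itself.

Second, it now suffices to pass from the radial to the nontangential maximal function for the heat
semigroup alone. For this the semigroup law takes the place of a reproducing formula (Proposition~\ref{prop:max}).

Third, all the pieces can be taken to be regions between two Lipschitz graphs.
One estimate, with two terms, shows that such a region yields a bounded atom (Lemma~\ref{lem:atom}).

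The background is collected in \S\ref{sec:background}.
The maximal and atomic spaces are introduced in \S\ref{sec:max} and \S\ref{sec:atomic},
and the theorem is proved in \S\ref{sec:equiv}.
In \S\ref{sec:compare} we compare the proof with earlier ones and identify the ideas we borrow.
The appendix, \S\ref{sec:appendix}, verifies the routine facts about distributions.
No result on Hardy spaces, and no lemma of \cite{DKKP}, is assumed.

\smallskip\noindent
{\bf Notation.}
We write $\kappa B(x,r):=B(x,\kappa r)$, $E^c:=M\setminus E$, and $\dist(x,\emptyset):=\infty$;
$\one_E$ is the indicator of $E$.
The pairing $\langle g,v\rangle:=\int_Mgv\,d\mu$ is bilinear, which is harmless since $L$ commutes with complex conjugation.
Constants $c$ depend only on $p,c_0,C^\star,c^\star,\alpha$ and on fixed auxiliary functions and exponents.
Constants $C$ occur only in qualitative arguments and may also depend on the space and on the given
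distribution, test function, or point.

\section{Background}\label{sec:background}

\subsection{Geometry of the space}

By (\ref{doubling-0}), for $x,y\in M$, $t>0$, and $\kappa\ge1$,
\begin{equation}\label{doubling}
|B(x,\kappa t)|\le c_0\kappa^d|B(x,t)|,\qquad |B(x,t)|\le c_0\big(1+\rho(x,y)/t\big)^d|B(y,t)|.
\end{equation}
The Hardy--Littlewood operator $\cM g(x):=\sup_{B\ni x}|B|^{-1}\int_B|g|\,d\mu$ is bounded on $L^2$
\cite[Chapter I]{Stein}. Summation over dyadic annuli gives
\begin{equation}\label{annuli}
\int_M\big(1+\rho(x,y)/t\big)^{-\sigma}|g(y)|\,d\mu(y)\le c|B(x,t)|\,\cM g(x),\quad\sigma>d.
\end{equation}

One has $|M|<\infty$ exactly when $\diam M<\infty$ \cite[Proposition 2.1]{CKP}. Put
$$
\tau:=1+\diam M\in[1,\infty].
$$
There is $0<\eps\le d$ such that
\begin{equation}\label{lower}
|B(x,t)|^{-1}\le C\max\{t^{-d},t^{-\eps}\},\quad x\in M,\ 0<t\le\tau,\ t<\infty.
\end{equation}
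If $\tau=\infty$, this follows from (e) and (\ref{doubling}) for $t\le1$, and from (e) and (d) for $t>1$.
If $\tau<\infty$, it follows from (\ref{doubling}) because $B(x,\tau)=M$.

\subsection{Functional calculus}

A real-valued even function $\omega\in\cS(\R)$ will be called \emph{admissible}.
We call it \emph{band-limited} if in addition $\supp\hat\omega\subset[-\sqrt{c^\star},\sqrt{c^\star}]$,
where $\hat\omega(\xi)=\int_\R\omega(\lambda)e^{-i\lambda\xi}d\lambda$. We write
$$
\omega_t:=\omega(t\sqrt L),\qquad
\cN_N(\omega):=\sup_{\lambda\ge0}\,(1+\lambda)^N\max_{0\le\nu\le N}|\omega^{(\nu)}(\lambda)|.
$$
Like the earlier proofs, ours uses the standard kernel estimates for these operators.
We quote them from \cite[Theorem 3.4 and Proposition 2.8]{KP}.

\begin{proposition}\label{prop:kernel}
If $\omega$ is admissible and $t>0$, then $\omega_t$ has a real symmetric kernel $\omega_t(x,y)$.
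For every $\sigma>0$ there are $c$ and $N$, independent of $\omega$ and $t$, such that
\begin{equation}\label{kernel}
|\omega_t(x,y)|\le c\,\cN_N(\omega)|B(x,t)|^{-1}\big(1+\rho(x,y)/t\big)^{-\sigma}.
\end{equation}
If $\rho(y,y')\le t$, then $|\omega_t(x,y)-\omega_t(x,y')|$ is at most $(\rho(y,y')/t)^\alpha$ times
the right-hand side of $(\ref{kernel})$.
If $\omega$ is band-limited, then $\omega_t(x,y)=0$ for $\rho(x,y)\ge t$.
\end{proposition}

The estimates in \cite{KP} are stated for $t\le1$. The general case is the case $t=1$ for the metric $\rho/t$
and the operator $t^2L$, which satisfy (\ref{doubling-0}) and (a)--(c) with the same constants.

By (\ref{kernel}), (\ref{annuli}), and symmetry, the operators $\omega_t$, $t>0$, are uniformly bounded on $L^\infty$ and on $L^1$.
For band-limited $\omega$ we have, more precisely,
\begin{equation}\label{local}
|\omega_tg(x)|\le c\sup_{B(x,t)}|g|.
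\end{equation}

\subsection{Distributions}

Fix $x_0\in M$. As in \cite{KP,DKKP}, the space $\cS$ of test functions consists of all $\phi\in\bigcap_mD(L^m)$ with
$$
\cP_m(\phi):=\max_{0\le\nu\le m}\big\|(1+\rho(\cdot,x_0))^mL^\nu\phi\big\|_\infty<\infty\quad\hbox{for all }m\ge0.
$$
By (\ref{annuli}), $\cS$ embeds continuously in $L^1\cap L^2$. Since $L$ is closed, $\cS$ is a Fr\'echet space.
Its dual $\cS'$ is the space of distributions. We write $\langle f,\phi\rangle:=f(\phi)$,
and convergence in $\cS'$ means convergence on each test function.

\begin{proposition}\label{prop:dist}
Let $f\in\cS'$ and let $\omega,\tilde\omega$ be admissible. Then $\omega_t(x,\cdot)\in\cS$, and the function
$\omega_tf(x):=\langle f,\omega_t(x,\cdot)\rangle$ has the following properties.

$(a)$ It is continuous in $(x,t)$, and $t\,\partial_t\,\omega_tf(x)=(\lambda\omega')_tf(x)$.
There are $C$ and $m$ such that $|\omega_tf(x)|\le Ct^{-m}(1+\rho(x,x_0))^m$ for $x\in M$, $0<t\le1$.

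$(b)$ $\langle\omega_tf,\phi\rangle=\langle f,\omega_t\phi\rangle$ for $\phi\in\cS$, and
$\tilde\omega_s(\omega_tf)(x)=[\tilde\omega(s\cdot)\omega(t\cdot)]_1f(x)$ for $x\in M$, $s,t>0$.

$(c)$ If $\omega(0)=1$, then $\omega_tf\to f$ in $\cS'$ as $t\to0$.
\end{proposition}

The proof is in the appendix. By (b), the function $\omega_tf$ represents the distribution
$\omega(t\sqrt L)f$ that is defined by duality in \cite{DKKP}.

\section{Maximal Hardy spaces}\label{sec:max}

For $f\in\cS'$ we put $u_t:=e^{-t^2L}f$ and
$$
f^+(x):=\sup_{t>0}|u_t(x)|,\qquad f^*(x):=\sup_{t>0}\ \sup_{y\in B(x,4t)}|u_t(y)|.
$$
Both maximal functions are lower semicontinuous.

\begin{definition}\label{def:Hp}
For $0<p\le1$, $H^p$ is the space of all $f\in\cS'$ such that $\|f\|_{H^p}:=\|f^+\|_p<\infty$.
\end{definition}

The next estimate is all that we need to know about these maximal functions.

\begin{proposition}\label{prop:max}
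If $0<p\le1$ and $f\in H^p$, then $\|f^*\|_p\le c\|f\|_{H^p}$.
\end{proposition}

\noindent{\bf Proof.}
Let $\theta:=p/2$ and $q:=\sqrt{1-\theta}<1$. Fix $x\in M$ and set
$$
U(t):=\sup_{y\in M}e^{-\rho(x,y)/t}|u_t(y)|.
$$
The semigroup law (Proposition~\ref{prop:dist}(b)) gives $u_t=e^{-\theta t^2L}u_{qt}$.
By (\ref{Gauss}) and (\ref{doubling}), $|p_{\theta t^2}(y,z)|\le c|B(z,t)|^{-1}e^{-\rho(y,z)/t}$.
Since $(1-\theta)/q=q$, we also have
$$
|u_{qt}(z)|\le f^+(z)^\theta\,U(qt)^{1-\theta}e^{q\rho(x,z)/t}.
$$
Using the triangle inequality, and then (\ref{doubling}) and (\ref{annuli}), we obtain
$$
U(t)\le c\,U(qt)^{1-\theta}\int_M\frac{e^{-(1-q)\rho(x,z)/t}}{|B(z,t)|}f^+(z)^\theta\,d\mu(z)
\le c\,U(qt)^{1-\theta}\cM\big((f^+)^\theta\big)(x).
$$
Let $K$ be any positive number with $K^\theta>c\,\cM((f^+)^\theta)(x)$. Iteration gives
$$
U(t)/K\le\big(U(q^kt)/K\big)^{(1-\theta)^k},\quad k\ge1.
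$$
By Proposition~\ref{prop:dist}(a), $U(s)\le Cs^{-m}$ for $s\le1$.
As $k(1-\theta)^k\to0$, letting $k\to\infty$ yields $U(t)\le K$ for all $t>0$.
Since $f^*(x)\le e^4\sup_tU(t)$, it follows that $(f^*)^\theta\le c\,\cM((f^+)^\theta)$ everywhere.
Now take $L^2$ norms.
$\qed$

\section{Atomic Hardy spaces}\label{sec:atomic}

From now on $0<p\le1$ and $n:=\lfloor d/2p\rfloor+1$, so that $2n>d/p$.
The definitions below are those of \cite{DKKP} and go back to \cite{HLMMY,DL}.

\begin{definition}\label{def:atom}
An \emph{atom} associated with a ball $B$ of radius $r$ is a function $a=L^nb$, where $b\in D(L^n)$ and
$$
\supp L^kb\subset B,\qquad\|L^kb\|_\infty\le r^{2(n-k)}|B|^{-1/p},\qquad k=0,1,\dots,n.
$$
When $|M|<\infty$, every function $A$ with $\|A\|_\infty\le|M|^{-1/p}$ also counts as an atom.
\end{definition}

\begin{definition}\label{def:HpA}
$H^p_A$ is the space of all $f\in\cS'$ that admit an expansion $f=\sum_j\lambda_ja_j$, convergent in $\cS'$,
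with atoms $a_j$ and $\sum_j|\lambda_j|^p<\infty$.
The quasi-norm $\|f\|_{H^p_A}$ is the infimum of $(\sum_j|\lambda_j|^p)^{1/p}$ over these expansions.
\end{definition}

\section{Equality of the maximal and atomic spaces}\label{sec:equiv}

\begin{theorem}\label{thm:main}
Let $0<p\le1$. Under the hypotheses of \S\ref{sec:intro}, $H^p=H^p_A$ and
$$
c^{-1}\|f\|_{H^p}\le\|f\|_{H^p_A}\le c\|f\|_{H^p},\quad f\in H^p.
$$
\end{theorem}

\subsection{Proof of the embedding \boldmath $H^p\subset H^p_A$}

We start with the two functions on which the construction is based.

\begin{lemma}\label{lem:pair}
There are band-limited functions $\varphi,\psi$ such that $\varphi(0)=1$ and
\begin{equation}\label{pair}
-\lambda\frac{d}{d\lambda}\big[\varphi(\lambda)e^{-\lambda^2}\big]=\lambda^{2n}\psi(\lambda)e^{-\lambda^2}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Take a band-limited $\omega$ with $\omega(0)=1$. Let $\Pi$ be the Taylor polynomial of order $2n-1$
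of the even function $e^{\lambda^2}/\omega(\lambda)$ at $0$.
Then $\varphi:=\Pi\omega$ is band-limited and $\varphi(\lambda)e^{-\lambda^2}=1+O(\lambda^{2n})$ at $0$.
The left-hand side of (\ref{pair}) equals $\chi(\lambda)e^{-\lambda^2}$, where $\chi:=2\lambda^2\varphi-\lambda\varphi'$.
Thus $\chi$ is band-limited and has a zero of order at least $2n$ at $0$.
Hence $\psi:=\lambda^{-2n}\chi$ is admissible and extends to an entire function of the same exponential type as $\chi$.
By the Paley--Wiener theorem, $\psi$ is band-limited.
$\qed$

\smallskip

Fix $f\in H^p$ and put $Q_t:=(t^2L)^n\psi_t$.
The functions $\lambda^{2k}\psi$ are band-limited, so (\ref{local}) applies to $\varphi_t$ and to each $(t^2L)^k\psi_t$.
By (\ref{pair}) and Proposition~\ref{prop:dist}(a),(b),
\begin{equation}\label{FTC}
\int_s^{s'}Q_tu_t(x)\frac{dt}t=\varphi_su_s(x)-\varphi_{s'}u_{s'}(x),\quad x\in M,\ 0<s<s'<\infty.
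\end{equation}

We pass to the limit in this identity. Since $|u_t(y)|\le f^*$ on $B(y,t)$,
\begin{equation}\label{size}
|u_t(y)|\le|B(y,t)|^{-1/p}\|f^*\|_p.
\end{equation}
For $\phi\in\cS$ we have $Q_t\phi=t^{2n}\psi_tL^n\phi$, so $\|Q_t\phi\|_1\le C\min\{t^{2n},1\}$.
With (\ref{size}) and (\ref{lower}) this gives
$$
\|u_t\|_\infty\|Q_t\phi\|_1\le C\min\{t^{2n-d/p},t^{-\eps/p}\},\quad0<t<\tau.
$$
The right-hand side is integrable against $dt/t$. Therefore
$$
\Lambda_T(\phi):=\iint_Tu_t(y)\,Q_t\phi(y)\,d\mu(y)\frac{dt}t
$$
converges absolutely for every Borel set $T\subset M\times(0,\tau)$, and is countably additive in $T$.
Pair (\ref{FTC}) with $\phi$, and let $s\to0$ and $s'\to\tau$.
By Proposition~\ref{prop:dist}(b),(c), $\varphi_su_s\to f$ in $\cS'$.
If $\tau=\infty$, then $\|\varphi_{s'}u_{s'}\|_\infty\to0$ by (\ref{size}) and (\ref{lower}). Hence
\begin{equation}\label{reproduce}
\langle f,\phi\rangle=\langle f_0,\phi\rangle+\Lambda_{M\times(0,\tau)}(\phi),
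\end{equation}
where $f_0:=0$ if $\tau=\infty$ and $f_0:=\varphi_\tau u_\tau$ otherwise.
In the second case $B(y,\tau)=M$ for all $y$, so (\ref{size}) shows that $f_0$ is $c\|f^*\|_p$ times an atom.

The next lemma turns pieces of the integral in (\ref{reproduce}) into atoms.
A function $g$ is \emph{$\frac12$-Lipschitz} if $|g(x)-g(y)|\le\frac12\rho(x,y)$.
Finite maxima and minima preserve this property. For functions $g,h$ on $M$ we write
$$
T(g,h):=\{(y,t)\in M\times(0,\tau):\ g(y)\le t<h(y)\}.
$$

\begin{lemma}\label{lem:atom}
Let $T=T(g,h)$, where $g,h:M\to[0,\infty)$ are $\frac12$-Lipschitz.
Suppose that $\beta>0$ and the ball $B=B(\xi,R)$ are such that, for every $(y,t)\in T$,
\begin{equation}\label{hyp}
\rho(y,\xi)+2t<R\qquad\hbox{and}\qquad|u_t|\le\beta\ \hbox{ on }B(y,t).
\end{equation}
Then there is an atom $a$, associated with $2B$, such that
$\Lambda_T(\phi)=c\beta|2B|^{1/p}\langle a,\phi\rangle$ for all $\phi\in\cS$.
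\end{lemma}

\noindent{\bf Proof.}
Put $w_t(y):=\one_T(y,t)u_t(y)$ and, for $\delta>0$ and $0\le k\le n$,
$$
b_{k,\delta}(x):=\int_\delta^Rt^{2(n-k)}\,(t^2L)^k\psi_tw_t(x)\frac{dt}t.
$$
We take $\delta<R$; note that $w_t=0$ for $t\ge R$. We claim that
\begin{equation}\label{claim}
|b_{k,\delta}|\le c\beta R^{2(n-k)}\one_B.
\end{equation}
By (\ref{hyp}) and (\ref{local}), the integrand vanishes for $x\notin B$ and is bounded by $c\beta t^{2(n-k)}$.
This proves (\ref{claim}) for $k<n$. For $k=n$, fix $x$ and write $b_{n,\delta}(x)=I_1+I_2$, where
\begin{align*}
I_1&:=\int_\delta^R\one_T(x,t)\,Q_tu_t(x)\frac{dt}t,\\
I_2&:=\int_\delta^R\int_{B(x,t)}Q_t(x,y)\big[\one_T(y,t)-\one_T(x,t)\big]u_t(y)\,d\mu(y)\frac{dt}t.
\end{align*}

The numbers $t\ge\delta$ with $(x,t)\in T$ form an interval, possibly empty.
On this interval $|\varphi_tu_t(x)|\le c\beta$ by (\ref{hyp}) and (\ref{local}),
and by continuity the same holds at its endpoints. So (\ref{FTC}) gives $|I_1|\le c\beta$.

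Suppose that the bracket in $I_2$ is nonzero for some $y\in B(x,t)$.
Then exactly one of $(x,t)$, $(y,t)$ lies in $T$, and in either case $|u_t(y)|\le\beta$ by (\ref{hyp}).
Moreover, $t$ lies between $g(x)$ and $g(y)$, or between $h(x)$ and $h(y)$.
Hence $|t-g(x)|<t/2$ or $|t-h(x)|<t/2$.
Each of these two conditions confines $t$ to an interval of $dt/t$-measure at most $\log3$.
Thus $|I_2|\le c\beta$, and (\ref{claim}) is proved.

As $\delta\to0$, the functions $b_{0,\delta}$ converge uniformly to $b:=\int_0^Rt^{2n}\psi_tw_t\,dt/t$,
and they all vanish outside $B$.
For $v\in D(L^k)$, Fubini's theorem gives $\langle b_{0,\delta},L^kv\rangle=\langle b_{k,\delta},v\rangle$. So, by (\ref{claim}),
$$
|\langle b,L^kv\rangle|\le c\beta R^{2(n-k)}\|v\|_{L^1(B)},\quad v\in D(L^k).
$$
Since $L^k$ is self-adjoint and $\|v\|_{L^1(B)}\le|B|^{1/2}\|v\|_2$, we conclude that $b\in D(L^k)$.
Since $D(L^k)$ is dense in $L^2$, the same inequality gives $|L^kb|\le c\beta R^{2(n-k)}\one_B$ almost everywhere.
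Hence $L^nb$ is $c\beta|2B|^{1/p}$ times an atom associated with $2B$. Finally,
$$
\langle L^nb,\phi\rangle=\langle b,L^n\phi\rangle=\int_0^R\langle w_t,Q_t\phi\rangle\frac{dt}t=\Lambda_T(\phi).
\qquad\qed
$$

It remains to cut $M\times(0,\tau)$ into regions to which Lemma~\ref{lem:atom} applies.
For $i\in\bZ$ let
$$
\Omega_i:=\{f^*>2^i\},\qquad h_i(y):=\min\big\{\tau,\tfrac12\dist(y,\Omega_i^c)\big\}.
$$
Summing a geometric series under the integral sign, we get
\begin{equation}\label{levels}
\sum_{i\in\bZ}2^{ip}|\Omega_i|\le c\|f^*\|_p^p<\infty.
\end{equation}
In particular $\Omega_i\ne M$ if $\tau=\infty$.
So each $h_i$ is finite and $\frac12$-Lipschitz, $h_{i+1}\le h_i$, and $B(y,h_i(y))\subset\Omega_i$.
If $h_i(y)\le t<\tau$, then $B(y,3t)$ contains a point where $f^*\le2^i$. Therefore
\begin{equation}\label{above}
|u_t|\le2^i\ \hbox{ on }B(y,t)\qquad\hbox{whenever }h_i(y)\le t<\tau.
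\end{equation}

The layers $T(h_{i+1},h_i)$ are disjoint, and they cover all points $(y,t)\in M\times(0,\tau)$ with $u_t(y)\ne0$.
Indeed, for such a point (\ref{above}) gives $t<h_i(y)$ as soon as $2^i<|u_t(y)|$.
On the other hand, $t<h_i(y)$ implies $|B(y,t)|\le|\Omega_i|$, which fails for large $i$.

Fix $i$. Among the balls $B(y,h_i(y))$ with $h_i(y)>0$, choose a maximal disjoint family
$B_{ij}=B(\xi_j,r_j)$, $j=1,2,\dots$, where $r_j=h_i(\xi_j)$.
It is at most countable, because $\sum_j|B_{ij}|\le|\Omega_i|<\infty$.
We climb from $h_{i+1}$ to $h_i$ by adding one cone at a time:
$$
\gamma_j(y):=5r_j-\tfrac12\rho(y,\xi_j),\qquad g_0:=h_{i+1},\qquad
g_j:=\max\big\{g_{j-1},\min\{h_i,\gamma_j\}\big\}.
$$
The functions $g_0\le g_1\le\dots\le h_i$ are $\frac12$-Lipschitz.
If $h_i(y)>0$, then by maximality $\rho(y,\xi_j)<h_i(y)+r_j$ for some $j$.
Together with $h_i(y)\le r_j+\frac12\rho(y,\xi_j)$, this gives $h_i(y)<3r_j$ and $\rho(y,\xi_j)<4r_j$.
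Hence $\gamma_j(y)>3r_j>h_i(y)$, and so $g_j(y)=h_i(y)$.
Consequently the regions $T_{ij}:=T(g_{j-1},g_j)$ partition the layer $T(h_{i+1},h_i)$.

If $(y,t)\in T_{ij}$, then $t<\gamma_j(y)$, that is, $\rho(y,\xi_j)+2t<10r_j$. Also $t\ge h_{i+1}(y)$.
In view of (\ref{above}), Lemma~\ref{lem:atom} applies with $B=10B_{ij}$ and $\beta=2^{i+1}$.
It provides atoms $a_{ij}$ such that
$$
\Lambda_{T_{ij}}(\phi)=\lambda_{ij}\langle a_{ij},\phi\rangle,\qquad\lambda_{ij}:=c\,2^i|20B_{ij}|^{1/p}.
$$
By (\ref{reproduce}) and countable additivity, $f=f_0+\sum_{i,j}\lambda_{ij}a_{ij}$ in $\cS'$, in any order of summation.
By (\ref{doubling}), the disjointness of the balls, and (\ref{levels}),
$$
\sum_{i,j}\lambda_{ij}^p\le c\sum_i2^{ip}\sum_j|B_{ij}|\le c\sum_i2^{ip}|\Omega_i|\le c\|f^*\|_p^p.
$$
Including the term $f_0$ and using Proposition~\ref{prop:max}, we get $\|f\|_{H^p_A}\le c\|f\|_{H^p}$.
$\qed$

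\subsection{Proof of the embedding \boldmath $H^p_A\subset H^p$}

This direction is standard. Let $a=L^nb$ be an atom associated with $B=B(z,r)$.
The operators $e^{-t^2L}$ are uniformly bounded on $L^\infty$, so $a^+\le c|B|^{-1/p}$ everywhere.
Now let $R:=\rho(x,z)\ge2r$. Then $\rho(x,y)\ge R/2$ for $y\in B$, and
$|B|\le|B(x,2R)|\le c(1+R/t)^d|B(x,t)|$ for all $t>0$.
We apply (\ref{kernel}) with $\omega(\lambda)=\lambda^{2n}e^{-\lambda^2}$ and $\sigma=2n+d$:
$$
|e^{-t^2L}a(x)|=t^{-2n}|\omega_tb(x)|
\le\frac{c\,t^{-2n}r^{2n}|B|^{1-1/p}}{|B(x,t)|(1+R/t)^{2n+d}}
\le c\,(r/R)^{2n}|B|^{-1/p}.
$$
Thus $a^+(x)\le c|B|^{-1/p}(1+\rho(x,z)/r)^{-2n}$ for all $x\in M$.
Since $2np>d$, (\ref{annuli}) gives $\|a^+\|_p\le c$.
For the additional atoms in the case $|M|<\infty$, the same bound follows from $A^+\le c|M|^{-1/p}$.

If $f=\sum_j\lambda_ja_j$ in $\cS'$, then testing against $p_{t^2}(x,\cdot)\in\cS$ shows that $f^+\le\sum_j|\lambda_j|a_j^+$.
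As $p\le1$, we obtain $\|f\|_{H^p}^p\le c\sum_j|\lambda_j|^p$.
This completes the proof of Theorem~\ref{thm:main}.
$\qed$

\section{Comparison with earlier proofs}\label{sec:compare}

\emph{Maximal functions.}
The proof in \cite{DKKP} goes through the grand maximal function, which is controlled by means of
a Rychkov-type identity and estimates for products of operators at two different scales
\cite[Proposition 3.4 and Lemma 3.5]{DKKP}.
The proof in \cite{SY2} uses two-scale kernel estimates, a change of aperture, a comparison of test functions,
and a radial maximal estimate based on a further reproducing formula
\cite[Lemmas 2.1(ii) and 2.2, Proposition 2.3, Theorem 3.1]{SY2}.
The last two results are also used in \cite{BDL}. Proposition~\ref{prop:max} replaces all of this.

What makes this possible is Lemma~\ref{lem:pair}.
The integrand in \cite{SY1,SY2} is already a band-limited function times a Gaussian.
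Its primitive, however, is handled as a general Schwartz function and enters the maximal function as a second test function.
Here the primitive has the same form as the integrand.

The splitting $|u|=|u|^\theta|u|^{1-\theta}$ in Proposition~\ref{prop:max} is a classical device;
see \cite{FS} and \cite[Chapter V]{ST}. It is also used in \cite{DKKP,SY2}.
We combine it with the semigroup law, an exponential weight, and an iteration.
The iteration spares us a proof that the weighted supremum over all $t$ is finite.
For harmonic functions on the Euclidean half-space, Wilson \cite{W} obtained an atomic decomposition
using only the nontangential maximal function.

\emph{The atoms.}
The layers between successive tents come from \cite{Cal}.
So does the idea of integrating exactly outside a few intervals of bounded logarithmic length; see also \cite[\S3]{SY1}.
Dividing a layer by an ordered family of cones over Whitney-type balls is an idea of \cite{DKKP,SY2}.
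Our change is to describe each piece by two Lipschitz functions.
The splitting $I_1+I_2$ then replaces the case analyses in \cite[Lemmas 5.4, 5.6, 5.7]{DKKP} and \cite[\S3]{BDL}.
Truncating the heights at $\tau$ covers the case of finite measure without a second argument.

\emph{Scope.}
The results of \cite{SY2,BDL} do not assume (b)--(e) and allow a wider range of orders for the atoms.
They concern completions of subspaces of $L^2$, whereas Theorem~\ref{thm:main} concerns arbitrary distributions.
We claim a simpler proof of Theorem~\ref{thm:main}, not greater generality.
In our proof, (b) and (c) enter only through Proposition~\ref{prop:kernel}.
Conditions (d) and (e) enter only through the qualitative bound (\ref{lower}).

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Proposition~\ref{prop:dist}}

For $v\in D(L^\nu)$ we have $\omega_1L^\nu v=(\lambda^{2\nu}\omega)_1v$.
Both sides are continuous by Proposition~\ref{prop:kernel}, so they agree at every point $x$.
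By self-adjointness, $\omega_1(x,\cdot)\in D(L^\nu)$ and $L^\nu[\omega_1(x,\cdot)]=(\lambda^{2\nu}\omega)_1(x,\cdot)$.
Now apply Proposition~\ref{prop:kernel} with $t=1$, together with (\ref{lower}) and the inequality
$1+\rho(y,x_0)\le(1+\rho(x,y))(1+\rho(x,x_0))$.
For each $m$ we find $C$ and $N$, independent of $\omega$, such that
\begin{equation}\label{app}
\begin{aligned}
\cP_m\big(\omega_1(x,\cdot)\big)&\le C\cN_N(\omega)(1+\rho(x,x_0))^m,\\
\cP_m\big(\omega_1(x,\cdot)-\omega_1(x',\cdot)\big)&\le C\cN_N(\omega)(1+\rho(x,x_0))^m\rho(x,x')^\alpha
\quad\hbox{if }\rho(x,x')\le1.
\end{aligned}
\end{equation}
Thus $(\omega,x)\mapsto\omega_1(x,\cdot)$ is a continuous map into $\cS$, linear in $\omega$.

(a) We have $\omega_t=[\omega(t\cdot)]_1$.
The curve $t\mapsto\omega(t\cdot)$ is $C^1$ in $\cS(\R)$, with $t\,\partial_t[\omega(t\cdot)]=(\lambda\omega')(t\cdot)$,
and $\cN_N(\omega(t\cdot))\le t^{-N}\cN_N(\omega)$ for $t\le1$.
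Since $|\langle f,\phi\rangle|\le C\cP_m(\phi)$ for some $m$, all assertions of (a) follow from (\ref{app}).

(b) By (\ref{app}), the integral $\omega_t\phi=\int_M\omega_t(x,\cdot)\phi(x)\,d\mu(x)$ converges absolutely in every norm $\cP_m$.
The space $M$ is separable by (\ref{doubling-0}), so this is a Bochner integral in the Fr\'echet space $\cS$,
and it commutes with $f$. This is the first identity.
The second is the special case $\phi=\tilde\omega_s(x,\cdot)$, because
$\omega_t[\tilde\omega_s(x,\cdot)]$ is the kernel of $\tilde\omega_s\omega_t$ at $(x,\cdot)$.

(c) The function $\zeta(\lambda):=-\omega'(\lambda)/\lambda$ is admissible, and
$1-\omega(t\lambda)=\int_0^ts\lambda^2\zeta(s\lambda)\,ds$. By the spectral theorem,
$$
L^\nu(\phi-\omega_t\phi)=\int_0^ts\,\zeta_sL^{\nu+1}\phi\,ds,\quad\phi\in\cS,\ \nu\ge0.
$$
For $s\le1$ we have $1+\rho(x,x_0)\le(1+\rho(x,y)/s)(1+\rho(y,x_0))$.
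So (\ref{kernel}) with $\sigma=m+d+1$ and (\ref{annuli}) show that the operators $\zeta_s$, $s\le1$,
are uniformly bounded for the norm $\|(1+\rho(\cdot,x_0))^m\,\cdot\,\|_\infty$.
Hence $\cP_m(\phi-\omega_t\phi)\le Ct^2\cP_{m+1}(\phi)$ for $t\le1$, and (c) follows from (b).
$\qed$

\end{document}
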